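\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\swapnumbers
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\ka}{\mathcal A}
\newcommand{\ki}{\mathcal I}
\newcommand{\ko}{\mathcal O}
\newcommand{\kp}{\mathcal P}
\newcommand{\kr}{\mathcal R}
\newcommand{\ku}{\mathcal U}
\newcommand{\fu}{\mathfrak u}
\newcommand{\ot}{\otimes}
\newcommand{\lra}{\longrightarrow}
\newcommand{\pa}[2]{\langle #1,#2^\vee\rangle}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\spec}{spec}
\begin{document}

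\title[Primitive multiple schemes on homogeneous varieties]{Primitive multiple schemes on homogeneous varieties, toric varieties and surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A primitive multiple scheme with support a smooth projective variety $X$ is a thickening of $X$ that is locally isomorphic to $X\times\spec(\C[t]/(t^n))$. Dr\'ezet found three behaviours. On $\P_m$, $m\geq3$, all these schemes are trivial. On $\P_2$ the non trivial ones have multiplicity $2$ or $4$ and are not projective. On a ruled surface there are infinite increasing sequences of non trivial projective ones.

We prove that every surface, every toric variety and every rational homogeneous variety has one of these three behaviours, and we determine which. In particular $\P_2$ is the only surface without such an infinite sequence. We also classify the primitive multiple schemes, in all multiplicities, on every rational homogeneous variety that is not a $\P_1$-bundle, and on every toric variety whose invariant divisors meet pairwise.
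\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth connected projective variety over $\C$, of positive dimension, and let $n\geq2$. A {\em primitive multiple scheme} of multiplicity $n$ with support $X$ is a scheme $Y$ with $Y_{red}=X$ which is locally isomorphic to $X\times\spec(\C[t]/(t^n))$. The model is the divisor $nX$ in a smooth variety containing $X$ as a hypersurface. If $\ki$ is the ideal sheaf of $X$, then $L=\ki/\ki^2$ is the {\em associated line bundle}, and $\ki^j$ defines a subscheme $Y_j$ of multiplicity $j$. The scheme $Y$ is {\em trivial} if $\ko_Y$ is isomorphic to the algebra $\ko_X\oplus L\oplus\cdots\oplus L^{n-1}$. Isomorphisms are always required to induce the identity on $X$. A {\em tower} is an infinite sequence $X=X_1\subset X_2\subset X_3\subset\cdots$, where $X_n$ is primitive of multiplicity $n$.

Primitive multiple curves go back to B\u anic\u a and Forster \cite{ba_fo}. Bayer and Eisenbud classified the double schemes \cite{ba_ei}. Dr\'ezet treated arbitrary multiplicity, first for curves \cite{dr1} and then in any dimension \cite{dr}; see also \cite{dr2}, \cite{dr3}. Non projective double surfaces appear in \cite{ha}, ex.~III.5.9, and in \cite{ggp}, \cite{bmr}.

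The classification theorem of \cite{dr} (chapter 8) says that $\P_m$ supports no non trivial primitive multiple scheme if $m\geq3$, and exactly two if $m=2$. Chapter 9 of \cite{dr} constructs towers on $\P_1$-bundles over curves. These results suggest the following definitions. We say that $X$ is
\begin{enumerate}
\item[--] of {\em type I} if all the primitive multiple schemes with support $X$ are trivial;
\item[--] of {\em type II} if non trivial ones exist in multiplicities $2$ and $4$ and in no other, and none of them is projective;
\item[--] of {\em type III} if there is a tower of projective schemes in which $X_2$, and hence every $X_n$ with $n\geq2$, is non trivial.
\end{enumerate}
By \cite{dr}, $\P_m$ ($m\geq3$), $\P_2$ and the $\P_1$-bundles over curves are of types I, II and III respectively.

\medskip

{\em Notations:} -- $\P(V)$ is the space of lines in $V$, and $Q_m$ the smooth quadric of dimension $m$. Simple roots are numbered as in Bourbaki.

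-- $T=T_X$ is the tangent bundle, and $T_\pi$ the relative tangent bundle of a smooth morphism $\pi$.

-- $\kp_n(X,L)$ is the set of isomorphism classes of non trivial primitive multiple schemes of multiplicity $n$ with support $X$ and associated line bundle $L$.

\subsection{The three types}

For a rational homogeneous variety $X=G/P$, a {\em contraction} is a projection $G/P\to G/P'$, where $P\subset P'\subset G$.

\begin{theo}\label{th_type}
A rational homogeneous variety is of type III if it has a contraction with one of the fibers
\[\P_1,\quad Q_m,\quad \mathsf A_m/P_{1,m},\quad \mathsf B_m/P_{1,m},\quad \mathsf C_m/P_2\quad(m\geq3),\qquad \mathsf F_4/P_4 .\]
If it has none, it is of type II when it has a contraction with fiber $\P_2$, and of type I otherwise.
\end{theo}

For example, consider the variety of flags with successive quotients of dimensions $d_0,\ldots,d_r$. It is of type III if this sequence has consecutive terms $1,1$ or $2,2$ or $1,d,1$. If not, it is of type II when a $1$ is next to a $2$, and of type I otherwise.

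Now let $X$ be toric, with primitive ray generators $v_i$ and invariant prime divisors $D_i$. A set $\tau$ of three indices is {\em centered} if $\sum_{i\in\tau}v_i=0$. We then put $D_\tau=\sum_{i\in\tau}D_i$, and define $\ell_\tau:\Pic(X)\to\Z$ by $\ell_\tau(\sum a_iD_i)=\sum_{i\in\tau}a_i$.

\begin{theo}\label{th_toric}
Let $X$ be a smooth projective toric variety.

{\bf 1 --} If two of the $D_i$ are disjoint, $X$ is of type III.

{\bf 2 --} Otherwise $\kp_n(X,L)\simeq\P\big(\bigoplus_\tau H^0(L^{n-1}(D_\tau))\big)$, the sum being over the centered triples such that $(n-1)\ell_\tau(L)=-3$. The variety $X$ is of type II if it has a centered triple, and of type I if it has none.
\end{theo}

In dimensions 2 and 3 the theorem of \cite{dr} has a converse.

\begin{theo}\label{th_surf}
{\bf 1 --} Every smooth projective surface other than $\P_2$ is of type III.

{\bf 2 --} Let $X\not\simeq\P_3$ be a smooth projective threefold which is Fano or has Picard number $\geq2$. Then $X$ has a tower of projective schemes $X_n$ which are non trivial for $n\geq3$. In particular $\P_3$ is the only uniruled threefold of type I.
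\end{theo}

\subsection{Classification on rational homogeneous varieties}\label{intro2}

Let $\ka$ be the sheaf of differential operators of order $\leq1$ on $L$, and
\[W_n \ = \ \bigoplus_{k=1}^{n-2}H^1(\ka\ot L^k)\ \oplus\ H^1(T\ot L^{n-1}) .\]
We let $\C^*$ act with weights $1,\ldots,n-1$ on these summands.

Suppose that $X$ is rational homogeneous. Let $\pi:X\to S$ be the contraction of those Schubert lines on which $L$ has negative degree, and $F$ its fiber. If $F=\P_1$, put $a=-\deg(L_{|F})$, and let $\delta$ be the smallest degree of $L\ot T_\pi^a$ on a Schubert line. We call $L$ {\em critical} if $F=\P_1$ and either $a=1$ or $-6\leq\delta\leq-1$. Critical bundles lie on finitely many affine hyperplanes of $\Pic(X)$, and there are none unless $X$ is a $\P_1$-bundle.

We need the following divisors $F\subset\widehat F$, the last three being hyperplane sections:
\begin{equation}\label{pairs}
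\begin{array}{ll}
Q_m\subset\P_{m+1}\quad(m\geq2), & \mathsf A_m/P_{1,m}\subset\P_m\times\P_m\quad(m\geq2),\\[2pt]
\mathsf C_m/P_2\subset\Gr(2,2m)\quad(m\geq3),\qquad & \mathsf F_4/P_4\subset\mathsf E_6/P_1 .
\end{array}
\end{equation}

\begin{theo}\label{th_class}
Let $X$ be rational homogeneous, $L$ a non critical line bundle and $n\geq2$.

{\bf 1 --} $\kp_n(X,L)$ is in bijection with the weighted projective space $(W_n\setminus\{0\})/\C^*$.

{\bf 2 --} If $F$ is a point, or if $F=\P_1$ and $\delta\leq-7$, then $W_n=0$. If $F=\P_1$ and $\delta\geq0$, every $Y\in\kp_n(X,L)$ is projective and belongs to a tower.

{\bf 3 --} Suppose that $\dim(F)\geq2$, and let $M=L^k$, $k\geq1$. Then $H^1(T\ot M)$ and $H^1(\ka\ot M)$ vanish, except possibly in the following cases.
\[\begin{array}{c|l|c|c}
 & (F,M_{|F}) & H^1(T\ot M) & H^1(\ka\ot M)\\ \hline
{\rm(a)} & (\P_m,\ko(-1)),\ \ (\P_m\times\P_1,\ko(-1,-b)),\ b\geq2 & H^1(E) & H^1(E)\\
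{\rm(b)} & (F,\ko_F(-F))\text{ as in \eqref{pairs}},\ \dim(F)\geq3 & H^0(N) & H^0(N)\\
{\rm(c)} & (Q_2,\ko(-2,-2)) & H^0(N)^{\oplus2} & H^0(N)\\
{\rm(d)} & (\P_2,\ko(-3)),\ \ (Q_2,\ko(-2,-b)),\ b\geq3 & H^2(M) & 0
\end{array}\]
In {\rm(a)}, the contraction of $\P_m$ is written $X=\P(E)\to S'$, with $M=\ko_{\P(E)}(-1)$. In {\rm(b)} and {\rm(c)}, $X$ is a divisor in the associated $\widehat F$-bundle over $S$, and $M=\ko_X(-X)\ot\pi^*N$.

{\bf 4 --} Suppose that $\dim(F)\geq2$, and let $Y\in\kp_n(X,L)$. If $Y$ extends to multiplicity $n+1$, it is projective and belongs to a tower. It always extends, unless $L^{n-1}$ is in case {\rm(c)} or {\rm(d)}. In case {\rm(d)}, $Y$ is projective only if it extends. In case {\rm(c)}, $Y$ is given by a pair $(w_1,w_2)$; it extends if and only if $w_1+w_2=0$, and it is projective if and only if $b_1w_1+b_2w_2=0$ for some positive integers $b_1,b_2$.
\end{theo}

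The spaces $H^1(E)$, $H^0(N)$, $H^2(M)$ are given by Bott's theorem; each is zero or an irreducible representation. For Picard number one we obtain a short list.

\begin{coro}\label{coro1}
Let $X\not\simeq\P_1,\P_2$ be rational homogeneous of Picard number one. The non trivial primitive multiple schemes with support $X$ are exactly the divisors $nX$ for the following embeddings ($m\geq3$):
\[Q_m\subset\P_{m+1},\quad \mathsf C_m/P_2\subset\Gr(2,2m),\quad \mathsf F_4/P_4\subset\mathsf E_6/P_1\qquad(n\geq2),\]
and $Q_m\subset Q_{m+1}$ ($n\geq3$).
\end{coro}

\subsection{Earlier work and remaining cases}

The description by cocycles, the use of exponentials of derivations and the obstruction theory are taken from \cite{dr}. The normal form of \ref{normal} is an algebraic version of Kuranishi's argument. For $M^{-1}$ ample, $H^1(T\ot M)$ was computed on homogeneous varieties by Merkulov and Schwachh\"ofer \cite{ms}, and we apply their result to the fibers of $\pi$. The pairs \eqref{pairs} are also known from the work of Jansou on deformations of cones \cite{ja} and of Watanabe on homogeneous ample divisors \cite{wa}. For fake projective planes, theorem \ref{th_surf} uses a consequence of their classification \cite{py}, \cite{cs}.

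We do not classify the schemes associated to a critical line bundle. We show in \ref{example} that part 1 of theorem \ref{th_class} can be false for such a bundle. We also leave open whether every smooth projective variety is of one of the three types.

\subsection{Outline of the paper}

Chapter 2 collects known facts. Chapter 3 compares $\kp_n(X,L)$ with $W_n$ for an arbitrary $X$, and chapter 4 gives three constructions of towers. Homogeneous varieties are treated in chapter 5, toric varieties in chapter 6, surfaces and threefolds in chapter 7.

\section{Preliminaries}

\subsection{Line bundles}\label{prel1}

A line bundle $H$ with transition functions $h_{ij}$ has a class $c(H)\in H^1(\Omega_X)$, represented by $(dh_{ij}/h_{ij})$. The sheaf $\ka_H$ of differential operators of order $\leq1$ on $H$ lies in the Atiyah sequence
\[0\lra\ko_X\lra\ka_H\lra T\lra0 .\]
After tensoring with a line bundle $M$, the connecting map $H^1(T\ot M)\to H^2(M)$ is, up to sign, the contraction $w\mapsto w.c(H)$.

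Let $V$ be a vector bundle. If $M.H^{\dim(X)-1}<0$ for some ample $H$, then
\begin{equation}\label{van}
H^0(V\ot M^e)=0\qquad\text{for } e\gg0 .
\end{equation}
This is seen by embedding $V$ in a direct sum of line bundles.

\subsection{Extensions and obstructions}\label{prel2}

We use the following facts (\cite{dr}, 4.3, 4.6, 7.1, 7.2).
\begin{enumerate}
\item[(i)] A double scheme is given by a class $\sigma\in H^1(T\ot L)$, and is trivial only for $\sigma=0$. For the double of a smooth divisor, $\sigma$ is the class of the normal exact sequence.
\item[(ii)] $X_n$ is projective if and only if some ample line bundle on $X$ extends to $X_n$.
\item[(iii)] The obstruction to extending a line bundle from $X_n$ to $X_{n+1}$ lies in $H^2(L^n)$, and there is at most one extension if $H^1(L^n)=0$. For $n=1$, the obstruction for $H$ is $\sigma.c(H)$.
\item[(iv)] The ideal of $X$ in $X_n$ is a line bundle on $X_{n-1}$ that extends $L$. If it extends to $X_n$ and $H^2(T\ot L^n)=0$, then $X_n$ extends to multiplicity $n+1$.
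\end{enumerate}

\section{Parametrization of primitive multiple schemes}

\subsection{Derivations and cocycles}\label{cocy}

Fix $X$, $L$, $n$, and let $\kr=\bigoplus_{0\leq j<n}L^j$. If $t$ is a local generator of $L$, a derivation of $\kr$ of degree $k\geq1$ is locally of the form $t^k(\xi+ft\partial_t)$, with $\xi$ a vector field and $f$ a function. So these derivations form the sheaf
\[\fu_k=\ka\ot L^k\quad(k\leq n-2),\qquad\fu_{n-1}=T\ot L^{n-1},\]
and $W_n=\bigoplus_kH^1(\fu_k)$. Put $\ku_k=\exp(\bigoplus_{j\geq k}\fu_j)$. Taking logarithms, we see that $\ku=\ku_1$ is the sheaf of automorphisms of $\kr$ that induce the identity on the associated graded algebra. The quotient $\ku_k/\ku_{k+1}\simeq\fu_k$ is central in $\ku/\ku_{k+1}$. As $\ku_k$ is an iterated extension of coherent sheaves, $H^1(X,\ku_k)$ can be computed on a fixed affine cover $(U_i)$.

Let $Y$ be a primitive multiple scheme with an isomorphism $\ki/\ki^2\simeq L$. Over $U_i$ we can choose a retraction onto $U_i$, by smoothness, and then a linear lifting $L\to\ki$. This identifies $\ko_Y$ with $\kr$ over $U_i$. So $Y$ is given by a {\em cocycle} $z=z^1+\cdots+z^{n-1}$, by which we mean cochains $z^k\in C^1(\fu_k)$ such that
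\begin{equation}\label{coc}
\exp(z_{ij})\exp(z_{jl})=\exp(z_{il}) .
\end{equation}
Changing the isomorphism $\ki/\ki^2\simeq L$ multiplies each $z^k$ by $\lambda^k$, for some $\lambda\in\C^*$. Hence $\kp_n(X,L)$ is the set of $\C^*$-orbits of non trivial elements of $H^1(X,\ku)$.

If a smooth morphism $X\to S$ extends to $Y$, the retractions can be chosen over $S$, and the $z_{ij}$ are then $\ko_S$-linear. Conversely, an $\ko_S$-linear cocycle defines a scheme over $S$.

\subsection{Normal cocycles}\label{normal}

For each $k$, choose a vector subspace $\Gamma_k\subset C^1(\fu_k)$ complementary to the coboundaries. Choose also a linear projection $h_k$ of $\Gamma_k$ onto $\Gamma_k\cap Z^1(\fu_k)\simeq H^1(\fu_k)$. A cocycle is {\em normal} if $z^k\in\Gamma_k$ for all $k$.

In degree $k$, equation \eqref{coc} expresses the coboundary of $z^k$ in terms of $z^1,\ldots,z^{k-1}$. By induction on $k$, a normal cocycle is therefore determined by its {\em coordinates} $(h_k(z^k))\in W_n$. Let $K_n\subset W_n$ be the set of these coordinates. It is stable under $\C^*$.

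\begin{prop}\label{kur}
{\bf 1 --} Every cocycle $z$ is cohomologous to a normal one. If $z^j=0$ for $j<k$, the first $k$ coordinates of the latter can be taken to be $0,\ldots,0,[z^k]$.

{\bf 2 --} A non zero normal cocycle is non trivial. Hence there is a surjective map $(K_n\setminus\{0\})/\C^*\to\kp_n(X,L)$.

{\bf 3 --} This map is bijective if $H^0(\fu_k)=0$ for all $k\leq n-2$. It is also bijective if $H^1(\fu_k)\neq0$ for at most one $k$.

{\bf 4 --} $K_n$ is stable under translation by $H^1(\fu_{n-1})$. If $H^2(\fu_k)=0$ for all $k$, then $K_n=W_n$.
\end{prop}

\begin{proof}
Suppose that $\exp(z'_{ij})=g_i\exp(z_{ij})g_j^{-1}$ with $g_i\in\ku_l(U_i)$, and let $y_i$ be the image of $g_i$ in $\fu_l$. Then $z$ and $z'$ agree in degrees $<l$, and differ by $y_i-y_j$ in degree $l$. So we can normalize one degree at a time, which proves {\bf 1}.

If $z$ and $z'$ are both normal, the coboundary $(y_i-y_j)$ lies in $\Gamma_l$. It is therefore zero, and the $y_i$ define $y\in H^0(\fu_l)$. If $\exp(y)$ commutes with the $\exp(z_{ij})$, we can replace $g_i$ with $g_i\exp(-y)\in\ku_{l+1}(U_i)$. If this is possible at each step, we obtain $z=z'$.

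This applies when $z=0$, which proves {\bf 2}. It applies under the first hypothesis of {\bf 3}, because then $y=0$ or $l=n-1$. Under the second hypothesis, let $k$ be the only degree in which $H^1(\fu_k)$ may be non zero. Normal cocycles vanish in degrees $<k$, so they are central modulo $\ku_{k+1}$. The same argument in $\ku/\ku_{k+1}$ gives $z^k=z'^k$, so $z$ and $z'$ have the same coordinates.

The first assertion of {\bf 4} holds because $\fu_{n-1}$ is central. The obstruction to solving \eqref{coc} in degree $k$, given a solution in lower degrees, lies in $H^2(\fu_k)$. If it vanishes, $z^k$ is determined up to an arbitrary element of $Z^1(\fu_k)$. It can then be chosen in $\Gamma_k$, with any prescribed value of $h_k(z^k)$.
\end{proof}

\subsection{Extension of line bundles}

Let $Y$ be given by $z$, and let $w\in H^1(T\ot L^{n-1})$ be represented by $(w_{ij})$. We write $Y+w$ for the scheme given by $(z_{ij}+w_{ij})$. It also contains $Y_{n-1}$.

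\begin{lemm}\label{lb}
Let $\mathbb H$ be a line bundle on $Y_{n-1}$ that extends to $Y$, and $H=\mathbb H_{|X}$. Then $\mathbb H$ extends to $Y+w$ if and only if $w.c(H)=0$.
\end{lemm}

\begin{proof}
After refining the cover, the extension to $Y$ is given by units $u_{ij}$ of $\kr$ with $u_{ij}\cdot\exp(z_{ij})(u_{jl})=u_{il}$. Let $h_{ij}=u_{ij|X}$. We have $\exp(z_{ij}+w_{ij})=\exp(z_{ij})+w_{ij}$. So on $Y+w$ the same units give the obstruction cocycle $1+w_{ij}(h_{jl})/h_{jl}$, whose class is $w.c(H)$.
\end{proof}

\section{Extension to higher multiplicity}

\subsection{Vanishing of the obstructions}

\begin{lemm}\label{tow1}
Let $\sigma\in H^1(T\ot L)$ be non zero. Suppose that $\sigma.c(L)=0$, that $\sigma.c(H)=0$ for some ample $H$, and that $H^2(L^k)=H^2(T\ot L^k)=0$ for all $k\geq2$. Then $X$ is of type III.
\end{lemm}

\begin{proof}
Let $X_2$ be the double scheme of class $\sigma$. By \ref{prel2}\,(iii), $L$ and $H$ extend to $X_2$, and line bundles are unobstructed at all later steps. By (iv) and induction, $X_2$ belongs to a tower. Its terms are projective by (ii).
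\end{proof}

\subsection{Integrable classes}

A series $z=\sum_{j\geq1}z^j$, with $z^j\in C^1(\ka\ot L^j)$, defines a tower if it satisfies \eqref{coc} on $\prod_{j\geq0}L^j$. We call $v\in H^1(\ka\ot L^k)$ {\em integrable} if there is such a series with $z^j=0$ for $j<k$ and $[z^k]=v$. If $v\neq0$, proposition \ref{kur} shows that the terms of multiplicity $\geq k+2$ of this tower are non trivial.

\begin{lemm}\label{tow2}
The classes coming from $H^1(L^k)$ are integrable, by towers of projective schemes.
\end{lemm}

\begin{proof}
The sections $ft^{k+1}\partial_t$ of $L^k\subset\ka\ot L^k$ commute with each other, so a cocycle of $L^k$ satisfies \eqref{coc}. They are $\ko_X$-linear, so the resulting schemes are finite over $X$.
\end{proof}

\begin{coro}
All the primitive multiple schemes with associated line bundle $L$ are trivial if and only if $H^1(T\ot L^k)=H^1(\ka\ot L^k)=0$ for all $k\geq1$.
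\end{coro}

\begin{proof}
The condition says that all the $W_n$ vanish, so it is sufficient. If $H^1(T\ot L^k)\neq0$, then $K_{k+1}\neq\{0\}$. If $H^1(T\ot L^k)=0$, every class in $H^1(\ka\ot L^k)$ comes from $H^1(L^k)$, and lemma \ref{tow2} applies.
\end{proof}

\subsection{Disjoint divisors}

The next result covers every variety with a surjective morphism to a curve, and in particular the ruled surfaces of \cite{dr}.

\begin{prop}\label{tow3}
If $X$ contains two disjoint non zero effective divisors $D_1$, $D_2$, then $X$ is of type III.
\end{prop}

\begin{proof}
Let $H$ be ample. Choose $r>0$ and $\xi\in H^0(\ka_H\ot H^r)$ whose image $\bar\xi\in H^0(T\ot H^r)$ is non zero. By \eqref{van} there is an $e>0$ such that $H^0(T\ot H^r(-eD_i))=0$ for $i=1,2$. Put $L=H^r(-eD_1-eD_2)$ and $V_i=X\setminus D_i$. Then $X=V_1\cup V_2$, and $L=H^r$ on $V_1\cap V_2$.

The section $\xi$ is a derivation of degree $r$ of $\bigoplus_jH^j$. So $\exp(\xi)$ acts on the algebra $\prod_{j\geq0}H^{rj}$, and compatibly on its invertible module $\prod_{j\geq0}H^{1+rj}$. We use it to glue the trivial towers associated to $L$ on $V_1$ and $V_2$. With two open sets there is no cocycle condition to check. We obtain a tower to which $H$ extends, so its terms are projective.

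Suppose that its double scheme is trivial. Then $\bar\xi=\xi_1+\xi_2$ on $V_1\cap V_2$, with $\xi_i\in H^0(V_i,T\ot L)$. As a section of $T\ot H^r$, $\xi_1=\bar\xi-\xi_2$ is regular along $D_1$ too. Hence $\xi_1\in H^0(X,T\ot H^r(-eD_2))=0$. Similarly $\xi_2=0$, which contradicts $\bar\xi\neq0$.
\end{proof}

\section{The case of rational homogeneous varieties}

\subsection{Preliminaries}\label{hprel}

Let $X=G/P$, with $G$ semisimple and simply connected. The parabolic $P$ is given by a set of marked simple roots. Line bundles correspond to the weights $\lambda$ orthogonal to the unmarked simple roots. The degree of $\lambda$ on the Schubert line of a marked root $\alpha$ is $\pa\lambda\alpha$, and nef means dominant. Contracting a set of Schubert lines amounts to unmarking their roots. The diagram of the fiber consists of those components of the new unmarked diagram that contain these roots.

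By Bott's theorem \cite{bo}, an irreducible homogeneous bundle of highest weight $\nu$ has no cohomology if $\nu+\rho$ is singular, $\rho$ being half the sum of the positive roots. Otherwise it has exactly one non zero cohomology group. Its degree is the number of positive roots $\gamma$ with $\pa{\nu+\rho}\gamma<0$. In particular $H^1\neq0$ if and only if, for some simple root $\beta$,
\begin{equation}\label{bott1}
r=-\pa\nu\beta-1\geq1\qquad\text{and}\qquad\nu+r\beta\ \text{ is dominant.}
\end{equation}

If $M$ is a nef line bundle, then (cf. \cite{br})
\begin{equation}\label{nef}
H^q(M)=H^q(T\ot M)=0\qquad\text{for }q>0 .
\end{equation}
For the second group, note that $\ko(1)$ on $\P(\Omega_X)$ is globally generated, and big because the moment map is generically finite \cite{ri}. The canonical bundle of $\P(\Omega_X)$ is $\ko(-\dim(X))$. So the Kawamata--Viehweg theorem applies to $\ko(1)\ot M$.

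We use the following part of theorem B of \cite{ms}.

\begin{theo}[Merkulov--Schwachh\"ofer]\label{MS}
Let $F$ be rational homogeneous of dimension $\geq2$, and $M$ a line bundle on $F$ with $M^{-1}$ ample. Then $H^0(T_F\ot M)=0$ unless $(F,M)=(\P_m,\ko(-1))$. We have $H^1(T_F\ot M)=0$ unless $(F,M)$ is one of the pairs in the table of theorem \ref{th_class}. In case {\rm(b)} this space has dimension one.
\end{theo}

\subsection{Fibers of dimension at least two}\label{dim2}

We use the notations of \ref{intro2}, and suppose that $\dim(F)\geq2$.

\begin{prop}\label{table}
Part 3 of theorem \ref{th_class} holds. Every class of $H^1(\ka\ot L^k)$ is integrable by an $\ko_S$-linear series.
\end{prop}

\begin{proof}
Let $M=L^k$. The bundle $M^{-1}_{|F}$ is ample, so $R^q\pi_*M=0$ for $q<\dim(F)$. It follows that $H^q(M)=H^q(\pi^*T_S\ot M)=0$ for $q\leq1$, and that $H^2(M)=H^0(R^2\pi_*M)$. Therefore
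\begin{gather}
H^0(\ka\ot M)=H^0(T_\pi\ot M),\qquad H^1(T\ot M)=H^1(T_\pi\ot M),\label{rel}\\
H^1(\ka\ot M)=\{w\in H^1(T\ot M)\ ;\ w.c(L)=0\}.\label{ker}
\end{gather}
Outside the table, theorem \ref{MS} gives $R^q\pi_*(T_\pi\ot M)=0$ for $q\leq1$, so these groups vanish. In cases (b), (c), (d) it gives $H^1(T\ot M)=H^0(R^1\pi_*(T_\pi\ot M))$. The contractions $w.c(H)$ can then be computed fiber by fiber.

\medskip

{\em Case} (a) -- Here $k=1$. Let $p:X\to S'$ be the contraction of $\P_m$, and $E=(p_*L^{-1})^*$. Then $X=\P(E)$ and $Rp_*L=0$. The relative Euler sequence gives $Rp_*(\ka\ot L)=Rp_*(T\ot L)=E$, whence the entries of the table.

The relative spectrum of $\bigoplus_{j\in\Z}L^j$ is $E$ minus its zero section, and the linear forms on $E$ have degree $-1$. The isomorphism $E\simeq p_*(\ka\ot L)$ sends a section of $E$ to the vector field of translation by this section. These vector fields commute and are $\ko_{S'}$-linear. So every cocycle of $E$ satisfies \eqref{coc} and defines a tower over $S'$, hence over $S$.

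\medskip

{\em A construction for cases} (b) {\em and} (c) -- Write $S=G/P'$. The action of $\Aut^0(F)$ extends to $\widehat F$, so $X$ is a smooth divisor in $\widehat X=G\times^{P'}\widehat F$. Let $L_0=\ko_X(-X)$. As $M\ot L_0^{-1}$ is trivial on the fibers, it is of the form $\pi^*N$. By \ref{cocy}, the formal neighborhood of $X$ in $\widehat X$ is given by a series $\sum_{j\geq1}z_0^j$ of $\ko_S$-linear derivations of $\bigoplus L_0^j$. Let $\sigma_0\in H^1(T_\pi\ot L_0)$ be the class defined by $z_0^1$.

The restriction of $\sigma_0$ to a fiber is the class of the normal sequence of $F\subset\widehat F$. It is non zero. Indeed a splitting would give a non zero section of $T_{\widehat F}(-F)_{|F}$, whereas $H^0(T_{\widehat F}(-F))=H^1(T_{\widehat F}(-2F))=0$ by theorem \ref{MS} applied to $\widehat F$.

Let $s\in H^0(N)$ be non zero. Multiplication by $s$ maps $L_0$ to $L^k$, and so defines a morphism of algebras $\bigoplus L_0^j\to\bigoplus L^j$. For suitable local generators $u$ of $L_0$ and $t$ of $L$, it is given by $u\mapsto ft^k$, where $f$ is a function on $S$. We transport $\ko_S$-linear derivations by the rule
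\[u^j(\xi+g\,u\partial_u)\ \longmapsto\ f^jt^{kj}\Big(\xi+\frac gk\,t\partial_t\Big)\qquad(\xi\in T_\pi,\ g\in\ko_X).\]
On the dense open set where $s\neq0$, the right hand side is the unique derivation extending the left hand side. So the rule does not depend on the generators, and it preserves brackets. It transforms $\sum z_0^j$ into a solution of \eqref{coc} that starts in degree $k$. Hence $s\sigma_0$ belongs to the subspace \eqref{ker} and is integrable over $S$.

\medskip

{\em Case} (b) -- The sheaf $R^1\pi_*(T_\pi\ot L_0)$ is a line bundle, trivialized by $\sigma_0$. So the classes $s\sigma_0$ fill up $H^1(T\ot M)$.

\medskip

{\em Case} (c) -- Here $M_{|F}=\omega_F$, and $H^1(T_F\ot\omega_F)$ is dual to $H^1(\Omega_F)\simeq\C^2$. Choose line bundles $H_1$, $H_2$ on $X$ that restrict to $\ko(1,0)$, $\ko(0,1)$, and put $w_i=w.c(H_i)$. Then $w\mapsto(w_1,w_2)$ is an isomorphism $H^1(T\ot M)\simeq H^2(M)^{\oplus2}$, and
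\begin{equation}\label{casec}
w.c(H)=b_1w_1+b_2w_2\qquad\text{if }H_{|F}=\ko(b_1,b_2).
\end{equation}
So \eqref{ker} is the subspace $w_1+w_2=0$. The kernel of $c(L)$ on $R^1\pi_*(T_\pi\ot L_0)$ is a line bundle, and $\sigma_0$ is a nowhere vanishing section of it. Hence this subspace is $H^0(N)\sigma_0$, and $H^2(M)\simeq H^0(N)$.

\medskip

{\em Case} (d) -- We claim that
\begin{equation}\label{cased}
c(H):H^1(T\ot M)\lra H^2(M)\quad\text{is bijective if $H_{|F}$ is ample.}
\end{equation}
It is enough to check this on $F$. For $\P_2$ it is Serre duality. For $Q_2$, the K\"unneth formula gives $H^1(T_F\ot M)=H^0(T_{\P_1}(-2))\ot H^1(\ko(-b))$. On this space $c(\ko(b_1,b_2))$ acts as $b_1$ times an isomorphism onto $H^1(\ko(-2))\ot H^1(\ko(-b))$. This proves the claim. Taking $H=L^{-1}$ we get $H^1(\ka\ot M)=0$.
\end{proof}

\subsection{Fibers of dimension one}\label{dim1}

Suppose that $F=\P_1$ is the Schubert line of the root $\alpha$. Then $T_\pi$ has weight $\alpha$. Let $\lambda$ be the weight of $L$.

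\begin{prop}\label{p1}
{\bf 1 --} If $\delta\geq0$, then $H^2(L^k)=H^2(T\ot L^k)=0$ for all $k\geq1$. If moreover $a\geq4$, then $H^1(T\ot L)\neq0$.

{\bf 2 --} If $\delta\leq-7$, then $H^1(L^k)=H^1(T\ot L^k)=0$ for all $k\geq1$.
\end{prop}

\begin{proof}
{\bf 1 --} The hypothesis passes to the powers of $L$, so we take $k=1$. Let $L_j=L\ot T_\pi^j$. Since $\pa\alpha\beta\leq0$ for the simple roots $\beta\neq\alpha$, the bundle $L_j$ is nef for $a/2\leq j\leq a$. If $2j=a-1$, then $R\pi_*L_j=0$. If $2j\leq a-2$, then $\pi_*L_j=0$ and $R^1\pi_*L_j\simeq\pi_*L_{a-1-j}$, by the usual formulas for a $\P_1$-bundle. With \eqref{nef} this gives $H^2(L_j)=0$ for $0\leq j\leq a$. In particular $H^2(L)=H^2(T_\pi\ot L)=0$.

It remains to consider $H^2(\pi^*T_S\ot L)$. It is zero if $a=1$. Otherwise it is isomorphic to $H^1(\pi^*T_S\ot L_{a-1})$. This group lies in an exact sequence between $H^1(T\ot L_{a-1})$ and $H^2(L_a)$, which vanish by \eqref{nef}.

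If $a\geq4$, then $H^1(T_\pi\ot L)\simeq H^0(L_{a-2})\neq0$. This space injects into $H^1(T\ot L)$, because $\pi_*L=0$.

{\bf 2 --} Let $\beta$ be a marked root with $\pa{\lambda+a\alpha}\beta\leq-7$, and $e=-\pa\alpha\beta\leq3$. As $\pa\lambda\beta\geq0$, we have $ea\geq7$. The positive root $\eta=s_\alpha(\beta)\neq\alpha$ has coroot $\beta^\vee+e\alpha^\vee$. Thus $\pa\lambda\eta\leq-7$ and $\pa\rho\eta\leq4$.

The irreducible subquotients of $L^k$ and $T\ot L^k$ have highest weights $\nu=k\lambda+\gamma$, where $\gamma$ is zero or a root. Hence $\pa{\nu+\rho}\eta\leq-7+3+4=0$. We also have $\pa{\nu+\rho}\alpha\leq-a+\pa\gamma\alpha+1\leq0$. Indeed either $a\geq4$, or $a=e=3$, in which case $\alpha$ is long and $\pa\gamma\alpha\leq2$. By Bott's theorem these subquotients have no $H^1$.
\end{proof}

\subsection{Proof of theorem \ref{th_class} and of corollary \ref{coro1}}

If $F$ is a point, $L$ is nef and $W_n=0$ by \eqref{nef}. If $F=\P_1$ and $\delta\leq-7$, then $W_n=0$ by proposition \ref{p1}.

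Suppose that $F=\P_1$, $\delta\geq0$ and $a\geq2$. By propositions \ref{p1} and \ref{kur} we have $K_n=W_n$. By \ref{prel2}, all the schemes are projective and belong to towers. On a fiber, $\ka$ is an extension of a trivial bundle by $\ka_{L_{|F}}\simeq\ko(1)^{\oplus2}$. So $H^0(\ka\ot L^k)=0$ for $k\geq1$, and part 3 of proposition \ref{kur} gives the bijection.

Suppose now that $\dim(F)\geq2$. The table shows that $H^1(\ka\ot L^k)$ is non zero for at most one $k$. For $v$ in this space, let $Z(v)$ be the tower of proposition \ref{table}; $Z(0)$ is the trivial tower. Parts 1 and 4 of proposition \ref{kur} show that $K_n=W_n$, and that
\begin{equation}\label{form}
\text{every $Y\in\kp_n(X,L)$ is of the form }Z(v)_n+w,\quad w\in H^1(T\ot L^{n-1}).
\end{equation}
By \eqref{rel} and theorem \ref{MS}, all the groups $H^0(\ka\ot L^j)$, $j\geq1$, vanish unless $(F,L_{|F})=(\P_m,\ko(-1))$ and $H^0(E)\neq0$. In that case $H^1(E)=0$, because $E$ is irreducible. Then $H^1(\fu_j)$ can be non zero only for $j=3$. So part 3 of proposition \ref{kur} always applies. This proves parts 1, 2 and 3.

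We turn to part 4. Both $L$ and $\pi$ extend to $Z(v)_n$, and $L^{-1}\ot\pi^*H$ is ample for $H$ sufficiently ample on $S$. So $Z(v)_n$ is projective. If $Y$ extends to multiplicity $n+1$, then \eqref{form}, applied to the extension, shows that $Y$ is some $Z(v)_n$.

If $L^{n-1}$ is not in case (c) or (d), then $H^1(T\ot L^{n-1})=H^1(\ka\ot L^{n-1})$. If this space is zero, $Y=Z(v)_n$. If not, it is the whole of $W_n$, and $Y=Z(w)_n$. So $Y$ extends.

In the two remaining cases, every line bundle $H$ on $X$ extends to $Z(v)_n$. In case (c) this holds because $W_n=H^1(T\ot L^{n-1})$, so that we can take $v=0$. In case (d), either $v=0$, or $L$ is in case (a). In the latter situation $Z(v)$ is a tower over $S'$, and $\Pic(X)$ is generated by $L$ and $\Pic(S')$. The extension of $H$ to $Y_{n-1}$ is unique, since $H^1(L^j)=0$ for $j\geq1$. By lemma \ref{lb}, $Y$ is projective if and only if $w.c(H)=0$ for some ample $H$.

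In case (d) this means $w=0$, by \eqref{cased}. In case (c) we conclude with \eqref{casec}, as every ample bundle on $F$ is the restriction of an ample bundle on $X$. Finally, in case (c) the schemes $Z(v)_n$ are those with $w\in H^1(\ka\ot L^{n-1})$, that is, with $w_1+w_2=0$. This proves the theorem.

\medskip

In the situation of the corollary, $F$ is a point or $F=X$, and $\dim(X)\geq3$. If $F=X$, then $S$ is a point and only case (b) contributes. So $\kp_n(X,L)$ has one element if $L^k=\ko_X(-X)$ for some $k<n$ and some pair \eqref{pairs}, and it is empty otherwise. For $k=1$ the tower of \ref{dim2} is the formal neighborhood of $X$ in $\widehat F$. The only other possibility is $X=Q_m$, $k=2$. The tower is then obtained by the substitution $u=t^2$. So it is the formal neighborhood of $X$ in the double cover of $\P_{m+1}$ branched along $Q_m$, and this double cover is $Q_{m+1}$.\qed

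\subsection{Proof of theorem \ref{th_type}}

We first determine when case (a) contributes.

\begin{lemm}\label{lemE}
{\bf 1 --} Suppose that $(F,L_{|F})=(\P_m,\ko(-1))$, $m\geq2$, and $H^1(E)\neq0$. Then $X$ has a contraction with fiber $\P_1$ or $\mathsf B_{m+1}/P_{1,m+1}$.

{\bf 2 --} If $X$ has a contraction with fiber $\mathsf B_{m+1}/P_{1,m+1}$, $m\geq2$, then such an $L$ exists.
\end{lemm}

\begin{proof}
Let $J$ be the diagram of $F$, with marked root $\alpha_1$. It is of type $\mathsf A_m$, or of type $\mathsf C_l$ with $m=2l-1$. Let $\theta$ be its highest root and $\lambda$ the weight of $L$. The bundle $E$ has lowest weight $\lambda$ and highest weight $\nu=\lambda+\theta$. On $J$, $\nu$ restricts to the fundamental weight $\omega_m$ in type $\mathsf A_m$, and to $\omega_1$ in type $\mathsf C_l$. It is orthogonal to the unmarked simple roots outside $J$.

{\bf 1 --} Let $\beta$ be as in \eqref{bott1}. Then $\beta\notin J$, so $\pa\lambda\beta\geq0$ and $\pa\theta\beta\leq-2$. Thus $\beta$ is adjacent to $J$, hence marked. Since $\nu+r\beta$ is dominant, every neighbor $\gamma$ of $\beta$ satisfies $\pa\nu\gamma>0$. If all the neighbors are marked, the contraction of $\beta$ has fiber $\P_1$. Otherwise $J$ is of type $\mathsf A_m$, and $\alpha_m$ is the only unmarked neighbor of $\beta$. Then $\pa{\alpha_m}\beta=\pa\theta\beta\leq-2$, so $J\cup\{\beta\}$ is of type $\mathsf B_{m+1}$. The contraction of $\alpha_1$ and $\beta$ has the required fiber.

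{\bf 2 --} This fiber determines its marked diagram \cite{de}. So we have $J\cup\{\beta\}$ as above. Take $\pa\lambda{\alpha_1}=-1$, $\pa\lambda\beta=0$, and let $\lambda$ be large on the other marked roots. Then $\pa\nu\beta=-2$. The weight $\nu+\beta$ is orthogonal to $J\cup\{\beta\}$ and to the unmarked simple roots, and it is positive on the other marked roots. So \eqref{bott1} holds.
\end{proof}

Suppose that $X$ has a contraction $\pi$ with one of the listed fibers. If the fiber is $\P_1$, take $L$ of degree $-4$ on it and of degree $\geq12$ on the other Schubert lines. Then $\delta\geq0$, and we apply proposition \ref{p1} and lemma \ref{tow1}. If the fiber is $\mathsf B_m/P_{1,m}$, take $L$ as in lemma \ref{lemE}. For the other fibers take $L=L_0\ot\pi^*N$, with $L_0$ as in \ref{dim2} and $N$ sufficiently ample. In these last cases $L$ is in case (a) or (b) and $W_2\neq0$, so $X$ is of type III by theorem \ref{th_class}.

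Suppose that $X$ has no such contraction. Then it has none with fiber $\P_m\times\P_1$ or $\mathsf A_2/P_{1,2}$ either, since these varieties have contractions with fiber $\P_1$. No line bundle is critical. By lemma \ref{lemE}, only the entry $(\P_2,\ko(-3))$ of the table can contribute. So $W_n\neq0$ implies $F=\P_2$ and $L^{n-1}_{|F}=\ko(-3)$, whence $n=2$ or $4$. All towers are trivial, so by part 4 of theorem \ref{th_class} no non trivial scheme is projective.

Conversely, let $\pi$ be a contraction with fiber $\P_2$, and $n\in\{2,4\}$. Take $L$ of degree $-3/(n-1)$ on the contracted Schubert line and of large degree on the others. Then $W_n\simeq H^0(R^2\pi_*L^{n-1})\neq0$.\qed

\subsection{A critical line bundle}\label{example}

Let $\Theta=T_{\P_2}$, $p:X=\P(\Theta)\to\P_2$, and $L=p^*\ko(-2)$. Here $\pi$ is the other projection of the flag variety $X$, and $a=2$, $\delta=-2$.

\begin{prop}
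We have $W_2\simeq W_3\simeq\C^3$, but $\kp_3(X,L)$ is empty.
\end{prop}

\begin{proof}
The bundle $L$ has no cohomology. We have $Rp_*T_p=\Ad(\Theta)$, and $H^q(\Theta(-2k))=0$ for $q\leq1$, $k\geq1$. So $H^1(T\ot L^k)=\Ext^1(\Theta,\Theta(-2k))$, and $H^2(\Ad(\Theta)(-4))$ injects into $H^2(T\ot L^2)$. The Euler sequence gives
\[\Ext^1(\Theta,\Theta(-2k))\ \simeq\ H^1(\Theta(-2k-1))^{\oplus3},\]
which is $\C^3$ for $k=1$ and $0$ for $k=2$. This computes $W_2$ and $W_3$.

Let $v\in\Ext^1(\Theta,\Theta(-2))$ be non zero. On sections of $\Ad(\Theta)(-2)$, the bracket of derivations is the commutator, up to sign. So if $v\in K_3$, equation \eqref{coc} in degree 2 gives $v\circ v=0$ in $\Ext^2(\Theta,\Theta(-4))$.

By the isomorphism above there is a morphism $u:\ko(1)\to\Theta$ with $v\circ u\neq0$ in $H^1(\Theta(-3))$. In the same way, the sequence $0\to\Theta\to\ko(2)^{\oplus3}\to\ko(3)\to0$ gives $u':\Theta\to\ko(2)$ with $u'\circ v\neq0$ in $H^1(\Omega_{\P_2})$. These two spaces have dimension one and are Serre dual. Hence $u'\circ v\circ v\circ u\neq0$, and $K_3=\{0\}$.
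\end{proof}

\section{The case of toric varieties}

Part 1 of theorem \ref{th_toric} follows from proposition \ref{tow3}. We suppose from now on that the $D_i$ meet pairwise, so that any two of the $v_i$ span a cone of the fan.

\subsection{Cohomology of the twisted tangent bundle}

Let $\Delta$ be the simplicial complex of the fan. For an invariant divisor $D=\sum a_iD_i$, let $\Delta_D$ be the full subcomplex on the set $\Sigma_D=\{i\,;\,a_i<0\}$. An index $0$ will denote the part invariant under the torus. We have
\[H^q(\ko(D))_0\ \simeq\ \widetilde H^{q-1}(\Delta_D,\C)\]
(\cite{cls}, 9.1), and the inclusion $\ko(D)\subset\ko(D+D_i)$ induces the restriction map. The weight spaces of $H^1(T\ot M)$ and $H^2(M)$ are the spaces $H^1(T(D))_0$ and $H^2(\ko(D))_0$, where $D$ runs through the invariant divisors in the class of $M$. Any two vertices of $\Delta$ are joined by an edge, so $H^1(M)=0$ for every line bundle $M$.

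Let $R$ be the space of linear relations $\sum c_iv_i=0$, $c_i\in\C$. It is dual to $\Pic(X)\ot\C$. We have the Euler sequence (\cite{cls}, 8.1)
\[0\lra R\ot\ko_X\lra\bigoplus_i\ko(D_i)\lra T\lra0 .\]
Its push-out by the linear form on $R$ defined by a line bundle $H$ is, up to sign, the Atiyah sequence of $H$.

\begin{lemm}\label{lemtor}
We have $H^1(T(D))_0=0$, unless $\tau=\Sigma_D$ is a centered triple and $a_i=-1$ for all $i\in\tau$. In this case the space has dimension one, and $c(H)$ acts on it as $\ell_\tau(H)$ times a fixed isomorphism onto $H^2(\ko(D))_0$.
\end{lemm}

\begin{proof}
By the Euler sequence, $H^1(T(D))_0$ is the kernel of
\[R\ot H^1(\Delta_D,\C)\lra\bigoplus_iH^1(\Delta_{D+D_i},\C).\]
The first homology of each of these complexes is generated by cycles of length three. An element $w$ of the source is thus determined by its values $w(\tau)=(c_i(\tau))\in R$ on the oriented triples $\tau\subset\Sigma_D$. It lies in the kernel if and only if $c_i(\tau)=0$ whenever $\tau\subset\Sigma_{D+D_i}$. In other words, $c_i(\tau)$ must vanish unless $i\in\tau$ and $a_i=-1$.

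Suppose that $w$ is in the kernel and $w(\tau)\neq0$. Then the three vectors $v_i$, $i\in\tau$, lie in a plane. Any two of them form a basis of the lattice of this plane. So the three coefficients $c_i(\tau)$ are non zero and equal up to sign, and $a_i=-1$ on $\tau$. None of the three vectors lies in the cone spanned by the other two. So the signs agree, and $\tau$ is centered.

Suppose that there is a $j\in\Sigma_D\setminus\tau$. The cycle $\tau$ is the sum of three cycles through $j$, and $w$ is non zero on one of them. This one is centered too, and has two indices in common with $\tau$. Hence $v_j=v_i$ for some $i\in\tau$, which is absurd. So $\Sigma_D=\tau$.

Conversely, if $D$ is as in the statement, $\Delta_D$ is a circle. The kernel is then the line spanned by the relation $\sum_{i\in\tau}v_i=0$, whose value on $H$ is $\ell_\tau(H)$.
\end{proof}

\subsection{Proof of theorem \ref{th_toric}}

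Fix a centered triple $\tau$. A divisor $D$ as in the lemma satisfies $\ell_\tau(D)=-3$. If $\ell_\tau(M)=-3$, the map $D\mapsto D+D_\tau$ is a bijection from the set of these $D$ in the class of $M$ onto the set of effective invariant divisors in the class of $M(D_\tau)$. Hence
\[H^1(T\ot M)\ \simeq\ \bigoplus_{\ell_\tau(M)=-3}H^0(M(D_\tau)).\]
Moreover $c(H)$ is injective on this space if $\ell_\tau(H)\neq0$ for all the $\tau$ in the sum.

This applies to $M=L^k$ and $H=L$. So $H^1(\ka\ot L^k)=0$ for all $k\geq1$, and proposition \ref{kur} gives $\kp_n(X,L)\simeq\P(H^1(T\ot L^{n-1}))$. It also applies to an ample $H$, because a multiple of $H$ is represented by an invariant divisor with all coefficients positive. The bundle $H$ extends to the trivial scheme, and its extension to multiplicity $n-1$ is unique. By lemma \ref{lb}, no element of $\kp_n(X,L)$ is projective.

The equation $(n-1)\ell_\tau(L)=-3$ forces $n=2$ or $4$. Both values occur if there is a centered triple, say $\tau=\{1,2,3\}$. For $n=2$ take $L=\ko(-D_\tau)$. For $n=4$ take $L=\ko(-D_1+r\sum_{i\notin\tau}D_i)$. There is a character with values $2,-1,-1$ on $v_1,v_2,v_3$, and it is a section of $L^3(D_\tau)$ for $r\gg0$.\qed

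\section{The case of surfaces and threefolds}

\subsection{Surfaces -- Proof of part 1 of theorem \ref{th_surf}}

We refer to \cite{bhpv} for the standard results on surfaces. Let $H$ be an ample line bundle on the surface $X\not\simeq\P_2$.

Suppose first that the Picard number is at least 2. By the Hodge index theorem there is a line bundle $M$ with $M.M<0<M.H$. Let $L=M^e$, $e\gg0$. By \eqref{van} and Serre duality, $H^2(L^k)=H^2(T\ot L^k)=0$ for all $k\geq1$. By Riemann--Roch, $\chi(T\ot L)=e^2M.M+O(e)<0$, so $H^1(T\ot L)\neq0$. Lemma \ref{tow1} applies.

Suppose now that the Picard number is 1. As $X\not\simeq\P_2$, the bundle $\omega_X$ is numerically trivial or ample. In the first case $X$ is a K3 or an abelian surface. The deformation space of $(X,H)$ is then smooth, of dimension 19 or 3. A smooth formal curve through its origin gives compatible projective deformations of $X$ over the rings $\C[t]/(t^n)$. They form a tower with $L=\ko_X$, and $X_2$ is non trivial.

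Let $\omega_X$ be ample. We take $L=\omega_X\ot\epsilon$, where $\epsilon$ is a torsion line bundle to be chosen. For $k\geq2$, the bundle $L^k\ot\omega_X^{-1}$ is ample, and $T\ot L^k=\Omega_X\ot L^k\ot\omega_X^{-1}$. So $H^2(L^k)=H^2(T\ot L^k)=0$, by the Kodaira--Akizuki--Nakano theorem. Since $L$ is ample, by lemma \ref{tow1} it is enough to find a non zero element in the kernel of
\[c(L):H^1(\Omega_X\ot\epsilon)\lra H^2(\omega_X\ot\epsilon).\]
If $h^{1,1}(X)\geq2$, we take $\epsilon=\ko_X$, for which the target has dimension one.

If $h^{1,1}(X)=1$, then $c_2=3-4q+2p_g$. The Bogomolov--Miyaoka--Yau inequality $c_2\geq3\chi(\ko_X)$ gives $q=p_g=0$. So $X$ is a fake projective plane. Every fake projective plane satisfies $H_1(X,\Z)\neq0$ (\cite{py}, \S10, together with \cite{cs}). This group is finite, so there is a non trivial torsion line bundle $\epsilon$. We then have $H^2(\omega_X\ot\epsilon)=0$, while $\chi(\Omega_X\ot\epsilon)=\chi(\Omega_X)=-1$ gives $H^1(\Omega_X\ot\epsilon)\neq0$.\qed

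\subsection{Threefolds -- Proof of part 2 of theorem \ref{th_surf}}

Suppose that the Picard number is at least 2. By the Hodge index theorem, the map $H\mapsto H.H$, from real divisor classes to curve classes, is a local isomorphism at every ample class. So there are ample $H_1$, $H_2$ whose squares are not proportional. The set of classes $M$ with $(M.H_1^2)(M.H_2^2)<0$ is open, non empty and stable under $M\mapsto-M$. Hence it contains a line bundle $M$ with $M.M.M<0$.

Let $L=M^e$, $e\gg0$. By \eqref{van} and Serre duality, $H^0(T\ot L)=H^3(L)=0$. Since $\chi(L)<0$, we have $H^1(L)\neq0$, and this space injects into $H^1(\ka\ot L)$. Lemma \ref{tow2} gives the tower.

Let $X$ be a Fano threefold of Picard number one. Then $H^2(\ko_X)=H^2(T)=H^3(T)=0$, and $\chi(T)=\frac12(-K_X)^3-17-h^{1,2}(X)$. By the classification \cite{ip}, we have $(-K_X)^3\leq32$ unless $X$ is $\P_3$, $Q_3$, or a linear section $V_5$ of codimension 3 of $\Gr(2,5)$. Apart from these three varieties $H^1(T)\neq0$, and lemma \ref{tow1} applies with $L=\ko_X$. The quadric is covered by theorem \ref{th_type}.

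Finally $V_5$ is a hyperplane section of a linear section of codimension 2 of $\Gr(2,5)$, which is smooth along $V_5$. The divisors $nV_5$ form a tower of projective schemes. If $2V_5$ were trivial, $T_{\Gr(2,5)}(-1)_{|V_5}$ would have a non zero section. The Koszul resolution excludes this, because $T_{\Gr(2,5)}(-j)$ has no cohomology for $1\leq j\leq4$, by Bott's theorem.\qed

\begin{thebibliography}{99}
\bibitem{bmr} Bangere, P., Mukherjee, J., Raychaudhury, D. {\em K3 carpets on minimal rational surfaces and their smoothings.} Internat. J. Math. 32 (2021), 2150032.
\bibitem{ba_fo} B\u anic\u a, C., Forster, O. {\em Multiplicity structures on space curves.} Contemp. Math. 58, AMS (1986), 47--64.
\bibitem{bhpv} Barth, W., Hulek, K., Peters, C., Van de Ven, A. {\em Compact complex surfaces.} 2nd ed., Springer (2004).
\bibitem{ba_ei} Bayer, D., Eisenbud, D. {\em Ribbons and their canonical embeddings.} Trans. Amer. Math. Soc. 347 (1995), 719--756.
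\bibitem{bo} Bott, R. {\em Homogeneous vector bundles.} Ann. of Math. 66 (1957), 203--248.
\bibitem{br} Broer, B. {\em Line bundles on the cotangent bundle of the flag variety.} Invent. Math. 113 (1993), 1--20.
\bibitem{cs} Cartwright, D., Steger, T. {\em Enumeration of the 50 fake projective planes.} C. R. Math. Acad. Sci. Paris 348 (2010), 11--13.
\bibitem{cls} Cox, D., Little, J., Schenck, H. {\em Toric varieties.} Grad. Stud. Math. 124, AMS (2011).
\bibitem{de} Demazure, M. {\em Automorphismes et d\'eformations des vari\'et\'es de Borel.} Invent. Math. 39 (1977), 179--186.
\bibitem{dr1} Dr\'ezet, J.-M. {\em Param\'etrisation des courbes multiples primitives.} Adv. Geom. 7 (2007), 559--612.
\bibitem{dr} Dr\'ezet, J.-M. {\em Primitive multiple schemes.} arXiv:2004.04921.
\bibitem{dr2} Dr\'ezet, J.-M. {\em Coherent sheaves on primitive multiple schemes.} arXiv:2404.07639.
\bibitem{dr3} Dr\'ezet, J.-M. {\em Blowing-ups of primitive multiple schemes.} arXiv:2410.17723.
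\bibitem{ggp} Gallego, F.J., Gonz\'alez, M., Purnaprajna, B.P. {\em K3 double structures on Enriques surfaces and their smoothings.} J. Pure Appl. Algebra 212 (2008), 981--993.
\bibitem{ha} Hartshorne, R. {\em Algebraic geometry.} Grad. Texts in Math. 52, Springer (1977).
\bibitem{ip} Iskovskikh, V.A., Prokhorov, Yu.G. {\em Fano varieties.} Encyclopaedia Math. Sci. 47, Springer (1999).
\bibitem{ja} Jansou, S. {\em D\'eformations des c\^ones de vecteurs primitifs.} arXiv:math/0506133.
\bibitem{ms} Merkulov, S., Schwachh\"ofer, L. {\em Classification of irreducible holonomies of torsion-free affine connections.} Ann. of Math. 150 (1999), 77--149.
\bibitem{py} Prasad, G., Yeung, S.-K. {\em Fake projective planes.} Invent. Math. 168 (2007), 321--370; addendum, 182 (2010), 213--227. Revised version: arXiv:math/0512115.
\bibitem{ri} Richardson, R.W. {\em Conjugacy classes in parabolic subgroups of semisimple algebraic groups.} Bull. London Math. Soc. 6 (1974), 21--24.
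\bibitem{wa} Watanabe, K. {\em Classification of polarized manifolds admitting homogeneous varieties as ample divisors.} Math. Ann. 342 (2008), 557--563.
\end{thebibliography}

\end{document}
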